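\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Disj}{\mathrm{Disj}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
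\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fibre}{Fibre}
\DeclareMathOperator{\Cofibre}{Cofibre}
\newcommand{\fromzero}{\setcounter{subsection}{-1}\setcounter{equation}{-1}}

\title{Poincar\'e duality for factorisation algebras by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Matsuoka proved that the compactly supported factorisation homology of a positive locally constant factorisation algebra satisfies excision, and deduced an equivalence of Verdier type between algebras and coalgebras. We obtain the first theorem from the Mayer--Vietoris property and the fact that a configuration meeting $m+1$ disjoint sets has at least $m+1$ points. We obtain the second by adding classical Verdier duality. No form of Koszul duality is assumed.
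\end{abstract}

\tableofcontents

\section{Introduction}\fromzero

\subsection{The Poincar\'e and the Verdier theorems}
Let $A$ be an augmented locally constant factorisation algebra on an $n$-manifold $M$, with values in a symmetric monoidal stable infinity category $\cA$. Applying the augmentation near the boundary of an open submanifold $U$ gives the compactly supported homology
\[
A^+(U)=A(U)\otimes_{A(\partial\overline U)}\one .
\]
It is contravariant in $U$, and its restriction to disks is the Koszul dual coalgebra $A^!$. Poincar\'e duality, in the form given to it by Lurie's nonabelian theorem \cite{HA}, asks that $A^+$ be recoverable from its local values. Matsuoka \cite{M} expressed this through Francis' excision property \cite{francis}, and proved it when $\cA$ has a complete filtration. The hypotheses are spelled out in Section \ref{sec:conventions}.

\begin{theorem}[Matsuoka; Theorem \ref{thm:poincare}]\label{thm:A}
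If $A$ is positive, then $A^+$ satisfies excision.
\end{theorem}

\begin{theorem}[Matsuoka; Theorem \ref{thm:verdier}]\label{thm:B}
The functor $A\mapsto A^+$ is an equivalence $\Alg_M(\cA)_+\to\Coalg_M(\cA)_+$ from positive algebras to copositive coalgebras satisfying excision.
\end{theorem}

We give a simpler proof of Theorem \ref{thm:A}, and then prove Theorem \ref{thm:B} without assuming its local case. The soundness condition which \cite{M} imposes on the filtration is not used.

\subsection{The idea}
Excision compares $A^+(W)$ with the totalisation of a cobar construction attached to a hypersurface in $W$. The $m$-th partial totalisation is a finite limit of values of $A^+$ on $W$ cut along some of $m+1$ parallel copies of the hypersurface. Think of $A^+(W)$ as the homology of configurations labelled by the augmentation ideal, where a configuration becomes zero when a point leaves $W$. By Mayer--Vietoris, the error of the partial totalisation is the homology of the configurations which meet all $m+1$ copies. These have at least $m+1$ labels, each of positive filtration, so the errors tend to zero.

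To turn this into a proof we define factorisation homology $A(O,N)$ for pairs of open sets, and use the classical formula
\[
A^+(U)=\lim_{K\subset U\text{ compact}}A(M,M-K).
\]
This also replaces the long construction of the functoriality of $A^+$ in \cite[Section 3]{M}.

\subsection{Earlier work}
Matsuoka's proof of Theorem \ref{thm:A} rewrites both sides in terms of modules over an auxiliary associative algebra. It then uses two results of \cite{local}: tensor products commute with cotensor products, and a module is recovered from its Koszul dual comodule. His proof of Theorem \ref{thm:B} uses the Koszul duality for $E_n$-algebras of the same paper. Ayala and Francis \cite{AF} prove a closely related duality by matching the layers of a Goodwillie tower with those of a cardinality tower. Amabel \cite{amabel} gives a version for general operads, and Malin \cite{malin} one based on the self-duality of the $E_n$-operad. Our proof of Theorem \ref{thm:A} identifies no layers and dualises nothing.

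The ingredients are old. Relative configuration spaces go back to McDuff \cite{mcduff} and Salvatore \cite{salvatore}, and the corresponding reduced factorisation homology is developed in \cite{ZP}. The cosheaf on the Ran space is Lurie's \cite[Section 5.5.4]{HA}. Right modules and their arity filtration are used in \cite{amabel,malin}. Cubes of punctured manifolds, and the pigeonhole principle for them, come from Weiss' manifold calculus \cite{weiss}. The view that Koszul duality is Verdier duality on the Ran space is well known (see for example \cite{FG}), and Proposition \ref{prop:modules} is a form of the self-duality of $E_n$ due to Ching and Salvatore \cite{CS}. What we contribute is the direct route from these ideas to the two theorems.

\subsection{Outline}
\textbf{Section \ref{sec:conventions}} fixes the setting.
\textbf{Section \ref{sec:pairs}} defines the homology of a pair.
\textbf{Section \ref{sec:compact}} constructs $A^+$ and compares it with the construction of \cite{M}.
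\textbf{Section \ref{sec:poincare}} proves Theorem \ref{thm:A}.
\textbf{Section \ref{sec:verdier}}, on which nothing earlier depends, proves Theorem \ref{thm:B}.

\section{Terminology and conventions}\label{sec:conventions}\fromzero

\subsection{Category theory}
Categorical terms have their infinity categorical meaning, and $\map$ denotes a mapping spectrum. For a poset with a partially defined disjoint union, a symmetric monoidal functor is a system of functors on the posets of disjoint $S$-indexed families, natural in the pointed finite set $S_+$.

A diagram of open subsets of a space is a \textbf{nice cover} if, for each point, the category of indices whose open set contains it is weakly contractible. We use two general facts.
\begin{itemize}
\item \emph{Seifert--van Kampen theorem} \cite[Theorem A.3.1]{HA}. A space is the homotopy colimit of any nice cover.
\item \emph{Hinich's criterion} \cite[Lemma 1.3.6]{hinich}. A map of posets is a localisation at the arrows it sends to identities, provided that every finite chain in the target has a weakly contractible poset of lifts.
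\end{itemize}

\subsection{The target category}
The category $\cA$ is stable and symmetric monoidal, and has all colimits, which $\otimes$ preserves in each variable. It has a decreasing family of full subcategories $\cA_{\ge r}$, $r\in\mathbb Z$, with the following properties.
\begin{itemize}
\item[(F0)] Each $\cA_{\ge r}$ is closed under colimits and extensions. We have $\one\in\cA_{\ge0}$ and $\cA_{\ge r}\otimes\cA_{\ge s}\subset\cA_{\ge r+s}$.
\item[(F1)] The intersection of all the $\cA_{\ge r}$ is zero. Sequential limits exist, and there is $d\ge0$ such that the limit of any tower in $\cA_{\ge r}$ lies in $\cA_{\ge r-d}$.
\end{itemize}
Both hold in the setting of \cite[Section 4.2]{M}, where (F1) comes from completeness and the uniform bound on sequential limits. By (F1), a tower whose terms eventually lie in each $\cA_{\ge r}$ has limit zero. An object is \textbf{bounded below} if it lies in some $\cA_{\ge r}$.

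\subsection{Manifolds and factorisation algebras}
As in \cite{M}, manifolds are interiors of smooth compact manifolds with boundary, and the inclusion of an \textbf{open submanifold} extends to an immersion of these compactifications. We write $\Disk(M)$ for the multicategory of disks in $M$, and $\Disj(O)$ for the poset of finite disjoint unions of disks in an open set $O$.

Locally constant algebras on $\Disk(M)$ are the same as algebras over Lurie's multicategory $\mathbb E_M$ \cite[Theorem 5.4.5.9]{HA}. An operation $(E_j)\to D$ of $\mathbb E_M$ is an embedding $\coprod E_j\to D$, together with an isotopy in $M$ from the inclusion of each $E_j$ to its new position. We call these simply \textbf{algebras}, and put $A(O)=\colim_{\Disj(O)}A$. Coalgebras are algebras in $\cA^\op$.

In a stable category, passing to the augmentation ideal identifies augmented algebras with non-unital ones \cite[Proposition 5.4.4.10]{HA}, and dually. An augmented algebra with ideal $\mathfrak a$ is \textbf{positive} if $\mathfrak a(D)\in\cA_{\ge1}$ for every disk $D$. An augmented coalgebra $C$, with $\mathfrak c=\Cofibre[\one\to C]$, is \textbf{copositive} if $\Omega^n\mathfrak c(D)\in\cA_{\ge1}$ for every disk. Remark \ref{rem:copositive} compares this with the wording of \cite{M}.

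\subsection{Excision}\label{sec:excision}
A \textbf{precoalgebra} is a contravariant symmetric monoidal functor $C$ on open submanifolds. It is \textbf{locally constant} if it inverts inclusions which are isotopic to diffeomorphisms.

Let $W$ be an open submanifold and $p\colon W\to I$ a smooth map to a closed interval. Suppose that $p$ is a fibre bundle over the interior of $I$, and that inverse images of open subintervals are open submanifolds. Let $\cJ$ be the poset of complements $J\subset I$ of finite unions of closed intervals or points in the interior. For locally constant $C$, the functor $J\mapsto C(p^{-1}J)$ is the pull-back, along $J\mapsto\pi_0(I-J)$, of the coaugmented cobar construction
\[
C^{-1}=C(W),\qquad C^k=C(W_-)\otimes C(W_0)^{\otimes k}\otimes C(W_+).
\]
Here $W_\pm$ and $W_0$ are the inverse images of the two half-open intervals and the open interval in $I$. The precoalgebra satisfies \textbf{excision} if, for all such $p$, the map
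\[
C(W)\longrightarrow\Tot C^\bullet=C(W_-)\mathbin{\Box}_{C(W_0)}C(W_+)
\]
is an equivalence. Equivalently, $C(W)$ is the limit of the $C(p^{-1}J)$ over $J\ne I$. These are the standard two forms of the definition; see \cite[Section 2]{M} or \cite[Section 5.5.3]{HA}.

\section{Factorisation homology of a pair}\label{sec:pairs}\fromzero

\subsection{Modules}
Let $\cE$ be the symmetric monoidal envelope of the non-unital part of $\mathbb E_M$. An object is a finite family $D=(D_i)$ of disks, which may overlap, and $|D|$ denotes its size. A map is a surjection of index sets with an operation of $\mathbb E_M$ for each fibre. The families of size $k$ form a groupoid $\cE_k$.

A \textbf{module} is a presheaf of spectra on $\cE$, and its part of \textbf{arity} $k$ is its restriction to $\cE_k$. Modules form a category $\cR$, which is symmetric monoidal under Day convolution:
\[
(v\otimes v')(E)=\bigoplus_{E=E'\sqcup E''}v(E')\otimes v'(E'').
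\]
Let $\cR^\cn$ consist of the objectwise connective modules, and put $h_D=\Sigma^\infty_+\Map(-,D)$.

By the universal properties of the envelope and of presheaves \cite[Sections 2.2.4, 4.8.1]{HA}, an augmented algebra $A$ is the same as a colimit-preserving symmetric monoidal functor
\[
\Phi_A\colon\cR\to\cA,\qquad\Phi_A(h_D)=\bigotimes_i\mathfrak a(D_i),
\]
or as such a functor on $\cR^\cn$. The identity functor corresponds to a universal algebra $\UU$ in $\cR$.

\begin{lemma}\label{lem:estimate}
If $A$ is positive, and $v\in\cR^\cn$ vanishes in arities below $k$, then $\Phi_A(v)\in\cA_{\ge k}$.
\end{lemma}
\begin{proof}
Such modules are the connective presheaves on the families of size at least $k$, extended by zero. They are generated under colimits by the $h_D$ with $|D|\ge k$. Now apply (F0).
\end{proof}

\subsection{Configurations}
Let $\Ran(O)$ be the set of finite subsets of $O\subset M$, the empty one included, and write $\Ran=\Ran(M)$. For a family $D$ of disjoint disks, let $\ang D$ be the set of finite subsets of $\bigcup D_i$ which meet every $D_i$. These sets form a basis for the topology of $\Ran$.

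For $G\subset\Ran$ open, let $P(G)$ be the poset of disjoint families $D$ with $\ang D\subset G$, ordered by inclusion of the sets $\ang D$. For $G\subset H$ open, define connective modules
\[
w(G)=\colim_{D\in P(G)}h_D,\qquad w(H,G)=\Cofibre[w(G)\to w(H)].
\]
Thus $w(\ang D)=h_D$. Let $G_k\subset M^k$ be the open set of $k$-tuples of distinct points whose underlying set lies in $G$.

\begin{lemma}\label{lem:conf}
Let $E\in\cE_k$, and let $e\in M^k$ list the centres of its disks. Naturally in $G$,
\[
w(G)(E)\simeq\Sigma^\infty_+\Fibre_e[G_k\to M^k],
\]
where the fibre is the homotopy fibre. In particular, $w$ takes nice covers to colimits.
\end{lemma}
\begin{proof}
Evaluation at the centres identifies $\Map(E,D)$ with $\Fibre_e[\ang D_k\to M^k]$, naturally in $D\in P(G)$. Indeed, spaces of embedded disks are equivalent to spaces of framed configurations, and the frames cancel in the fibre.

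For $x\in G$, the poset of $D\in P(G)$ with $x\in\ang D$ is cofiltered, since one can take arbitrarily small disks around the points of $x$. So the $\ang D_k$ form a nice cover of $G_k$. The formula follows from the Seifert--van Kampen theorem, as colimits of spaces commute with homotopy fibres. A nice cover of $G$ gives one of each $G_k$, whence the last claim.
\end{proof}

In particular we have the Mayer--Vietoris property
\begin{equation}\label{eq:mv}
w(G',G\cap G')\xrightarrow{\ \sim\ }w(G\cup G',G).
\end{equation}

If $O$ and $O'$ are disjoint open sets, then $\Ran(O\sqcup O')=\Ran(O)\times\Ran(O')$. For $H\subset\Ran(O)$ and $H'\subset\Ran(O')$ we have
\begin{equation}\label{eq:product}
w(H,G)\otimes w(H',G')\simeq w(H\times H',\,G\times H'\cup H\times G'),
\end{equation}
compatibly with inclusions, associativity and symmetry. To see this, let $\cE^\delta$ be the envelope of the non-unital part of $\Disk(M)$, which is an ordinary category. The module $w(H,G)$ is obtained by stabilisation and left Kan extension, both symmetric monoidal, from the presheaf of pointed sets on $\cE^\delta$ which is $S^0$ on $P(H)-P(G)$ and a point elsewhere. For these presheaves, the formula for Day convolution has at most one non-trivial summand and gives \eqref{eq:product} as an isomorphism. Its coherence is therefore a statement about presheaves of sets, where it is immediate.

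\subsection{Pairs}
For open sets $N\subset O\subset M$, define
\[
A(O,N)=\Phi_A\,w\bigl(\Ran(O),\,\{x\in\Ran(O)\mid x\cap N\ne\varnothing\}\bigr).
\]
By \eqref{eq:product}, this is a symmetric monoidal functor on the poset of pairs. For $K$ closed in $O$, we abbreviate $A(O,O-K)$ to $A(O|K)$. A diagram of open sets $O_\alpha\subset O$ is a \textbf{Weiss cover} if the $\Ran(O_\alpha)$ form a nice cover of $\Ran(O)$. One example is $\Disj(O)$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}\setcounter{enumi}{-1}
\item For a Weiss cover, $A(O,N)\simeq\colim_\alpha A(O_\alpha,O_\alpha\cap N)$.
\item The map $A(O,\varnothing)\to A(O,O)$ is the augmentation $A(O)\to\one$, as a map of symmetric monoidal functors of $O$.
\item If $K\subset O$ is closed in $M$, then $A(O|K)\to A(M|K)$ is an equivalence.
\item Let $N\subset N'\subset O$. Suppose an isotopy $f_t$, $t\ge0$, of self-embeddings of $O$ starts at the identity, maps each of $N,N'$ into itself, and carries each compact subset of $N'$ into $N$ for large $t$. Then $A(O,N)\to A(O,N')$ is an equivalence.
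\end{enumerate}
\end{lemma}
\begin{proof}
We may take $A=\UU$. Part (0) follows from Lemma \ref{lem:conf}.

For a disk $D$ we have $\Ran(D)=\{\varnothing\}\sqcup\ang D$. This gives a fibre sequence $h_D\to\UU(D,\varnothing)\to\UU(D,D)=\one$, which is multiplicative by \eqref{eq:product}. So (1) holds on disks, and in general by (0) applied to $\Disj(O)$.

Part (2) is \eqref{eq:mv} for the cover of $\Ran$ by $\Ran(O)$ and $\Ran-\Ran(K)$.

For (3), the members of a compact family of configurations meeting $N'$ all meet one compact subset of $N'$. The isotopy deforms the family into configurations meeting $N$, and preserves that condition. So the two spaces of $k$-point configurations are weakly equivalent, and Lemma \ref{lem:conf} applies.
\end{proof}

\section{Compactly supported factorisation homology}\label{sec:compact}\fromzero

\subsection{The functor}
A \textbf{core} of an open submanifold $U$ is a compact submanifold $K$ of codimension zero with $U-\operatorname{int}K\cong\partial K\times[0,\infty)$. Write $K_s$ for the core obtained by adding $\partial K\times[0,s]$. Every compact subset of $U$ lies in some $K_s$.

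By parts (2) and (3) of Lemma \ref{lem:pairs}, $A(M|K_s)\to A(M|K)$ is an equivalence. For any cores $K\subset K'$, we can choose $s,t$ with $K\subset K'\subset K_s\subset K'_t$. By the two-out-of-six property, $A(M|K')\to A(M|K)$ is then an equivalence too.

\begin{definition}
For an open submanifold $U$, put $A^+(U)=\lim_KA(M|K)$, where $K$ runs over the compact subsets of $U$.
\end{definition}

This is a contravariant functor of $U$. The limit exists and is attained at any core, so $A^+=\Phi_A\UU^+$. If $U\subset U'$ is isotopic to a diffeomorphism, then by isotopy extension a core of $U$ is a core of $U'$. Hence $A^+$ is locally constant.

\subsection{Symmetric monoidality}
\begin{lemma}\label{lem:monoidal}
The functor $A^+$ is an augmented precoalgebra, naturally in $A$.
\end{lemma}
\begin{proof}
It suffices to treat $\UU$. Let $\cQ$ be the poset of triples $(U,K,O)$, where $K$ is a core of $U$ and $O$ is an open neighbourhood of $K$ in $M$. Arrows shrink $U$ and $K$, and enlarge $O$. Call triples disjoint if their $U$'s are disjoint and their $O$'s are disjoint.

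The functor $(U,K,O)\mapsto\UU(O|K)$ is symmetric monoidal, and is augmented by the inclusion of the empty pair. The equivalences $\UU^+(U)\to\UU(M|K)\leftarrow\UU(O|K)$ identify it with the pull-back of $\UU^+$. It remains to show that, for each finite set $S$, the projection from disjoint $S$-families of triples to disjoint $S$-families of open submanifolds is a localisation. The whole structure then descends uniquely.

We apply Hinich's criterion, suppressing the index in $S$. A lift of a chain $U_0\supset\dots\supset U_k$ consists of cores $K_0\supset\dots\supset K_k$ and open sets $K_0\subset O_0\subset\dots\subset O_k$. The inclusions $O_i\supset O_i\cap U_0\subset U_0$ deform the poset of lifts onto the subposet where every $O_i$ is $U_0$. This subposet is cofiltered, because cores can be enlarged.
\end{proof}

The restriction of $A^+$ to disks is the \textbf{Koszul dual} $A^!$.

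\subsection{Comparison with the bar construction}
The functor of \cite[Section 3]{M} is specified on each chain $U_0\subset\dots\subset U_k$ by the following recipe. Choose cores with $K_i\subset\operatorname{int}K_{i+1}$. Choose $q\colon U_k\to[0,k+1]$ such that $q^{-1}[0,i+1)=\operatorname{int}K_i$, and such that $q$ is the projection of an inner collar of $\partial K_i$ over $(i,i+1)$. Let $J$ run over the finite disjoint unions of relatively open intervals in $[0,k+1]$, each containing at most one integer. Let $J_i$ be the union of the components of $J$ lying in $[0,i+1)$. The value at $U_i$ is
\[
\colim_JA(q^{-1}J_i),
\]
and all maps are given by inclusions and by the augmentation on discarded components. For $k=0$ this is $A(U)\otimes_{A(\partial\overline U)}\one$.

\begin{proposition}\label{prop:comparison}
This recipe computes the diagram $A^+(U_k)\to\dots\to A^+(U_0)$.
\end{proposition}
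\begin{proof}
Put $N_i=U_k-K_i$, so that $A^+(U_i)\simeq A(U_k,N_i)$ naturally in $i$. Inclusions of pairs give
\[
A(U_k,N_i)\longleftarrow\colim_JA(q^{-1}J,\,q^{-1}J\cap N_i)\longrightarrow\colim_JA(q^{-1}J,\,q^{-1}(J-J_i)).
\]
By Lemma \ref{lem:pairs}(1), the right side is the recipe, including its maps. The left arrow is an equivalence because the $q^{-1}J$ form a Weiss cover.

The right arrow is an equivalence for each $J$. By monoidality we may check this on components of $J$. The two pairs agree except over a component containing $i+1$. There Lemma \ref{lem:pairs}(3) applies, by pushing outwards across $\partial K_i$.
\end{proof}

Every map used is induced by an inclusion of pairs. The comparison is thus compatible with passage to subchains, shrinking of collars and disjoint unions, which are the operations by which \cite{M} assembles the chains into a precoalgebra. So our $A^+$ is the precoalgebra considered there.

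\section{Poincar\'e duality}\label{sec:poincare}\fromzero

\begin{lemma}\label{lem:pigeon}
Let $A$ be positive, let $K\subset M$ be closed, and let $N_0,\dots,N_m$ be disjoint open sets. For $S\subset\{0,\dots,m\}$, put $N_S=\bigcup_{i\in S}N_i$. Then the total fibre of the cube $S\mapsto A(M|K-N_S)$ lies in $\cA_{\ge m+1}$.
\end{lemma}
\begin{proof}
Let $G$ be the open set of configurations not contained in $K$. Let $G^i$ be the union of $G$ with the set of configurations meeting $N_i$, and put $G^S=G\cup\bigcup_{i\in S}G^i$. The cube is $\Phi_A$ applied to $S\mapsto w(\Ran,G^S)$.

By \eqref{eq:mv}, the fibre of the latter cube in the direction $m$ is $S\mapsto w(G^m,G^m\cap G^S)$. This is a cube of the same form, with $\Ran$ replaced by $G^m$. Repeating, we find that the total fibre is
\[
w(G^0\cap\dots\cap G^m,\,G).
\]
A configuration in the intersection but not in $G$ meets every $N_i$, so it has at least $m+1$ points. By Lemma \ref{lem:conf}, this connective module vanishes in arities up to $m$. Apply Lemma \ref{lem:estimate}.
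\end{proof}

\begin{theorem}\label{thm:poincare}
If $A$ is positive, then $A^+$ satisfies excision. So does $V\otimes A^+$ for any bounded below object $V$.
\end{theorem}
\begin{proof}
Let $p\colon W\to I$ be as in Section \ref{sec:excision}, with cobar construction $C^\bullet$. Choose interior points $t_0<\dots<t_m$, and put $W_S=W-p^{-1}\{t_i\mid i\in S\}$. The partial totalisation $\Tot_mC^\bullet$ is the limit of $C^\bullet$ over the non-empty subsets $S$ of $[m]$ \cite[Lemma 1.2.4.17]{HA}. Hence
\[
Z_m=\Fibre[A^+(W)\to\Tot_mC^\bullet]
\]
is the total fibre of the cube $S\mapsto A^+(W_S)$.

Take a cofinal sequence $K^j$ of compact subsets of $W$, and put $N_i^j=p^{-1}(t_i-\epsilon_j,t_i+\epsilon_j)$, where the $\epsilon_j$ are small and decrease to zero. For each $S$, the sets $K^j-N^j_S$ are cofinal among compact subsets of $W_S$. Our cube is therefore the limit over $j$ of the cubes $S\mapsto A(M|K^j-N_S^j)$.

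By Lemma \ref{lem:pigeon} and (F1), $Z_m\in\cA_{\ge m+1-d}$. So $\lim_mZ_m=0$, which is excision. Likewise $\lim_mV\otimes Z_m=0$, which is the second claim.
\end{proof}

\section{Verdier duality}\label{sec:verdier}\fromzero

We first show that Koszul duality is an equivalence on modules of bounded arity. Completeness extends this to positive algebras, and excision extends it from disks to open submanifolds.

\subsection{The universal Koszul dual}
The cofibre of $\one\to\UU^!$ is a non-counital coalgebra, that is, a symmetric monoidal functor $\kappa\colon\cE^\op\to\cR$. The corresponding cofibre for $A^!$ is $\Phi_A\kappa$. For a disjoint family $D$ and a core $K$ of $\bigcup D_i$, write $\ang K=\Ran(K)\cap\ang D$.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}\setcounter{enumi}{-1}
\item Naturally in $D\in P(\Ran)$, we have $\kappa(D)\simeq\lim_Kw(\Ran,\Ran-\ang K)$, and the limit is attained at any core.
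\item If $x$ is the set of centres of a disjoint family $D$, then $\kappa(D)\simeq w(\ang D,\ang D-\{x\})$. For every $D\in\cE$, the module $\kappa(D)$ is concentrated in arity $|D|$.
\item There is a local system $\sigma$ of $nj$-spheres on $\cE_j$ such that, naturally in $D,E\in\cE_j$, we have $\kappa(D)(E)\simeq\sigma(D)\otimes\Sigma^\infty_+\Map(E,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeat the proof of Lemma \ref{lem:monoidal} over $P(\Ran)$, using $w(\Ran(O),\Ran(O)-\ang K)$ in place of $\UU(O|K)$. This makes the right side of (0) a non-counital coalgebra receiving a map from $\UU^!$. On a single disk, the map just kills the empty configuration, so it is the cofibre of the augmentation. This proves (0).

For a single disk, the formula in (1) follows from Lemma \ref{lem:pairs}(2),(3), by dilation about the centre. Lemma \ref{lem:conf} shows that this module is concentrated in arity one. Taking tensor products gives (1) in general.

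The groupoid $\cE_1$ is the homotopy type of $M$. Pairing $\kappa(D)$ with a local system $X$ on $M$ gives the Borel--Moore homology of the disk $D$ with coefficients in $X$. By the cap product this is naturally $\sigma(D)\otimes X(D)$, where $\sigma(D)$ is the Borel--Moore homology with coefficients in the sphere spectrum. This proves (2) for $j=1$. Both sides of (2) are symmetric monoidal functors of $D$ on $\coprod_j\cE_j$, the free symmetric monoidal groupoid on $\cE_1$, so (2) follows.
\end{proof}

\subsection{Duality for modules}
Let $\cL$ be the category of functors from $\cE$ to spectra, with Day convolution, and put $h^D=\Sigma^\infty_+\Map(D,-)$. An augmented coalgebra $C$ is the same as a colimit-preserving symmetric monoidal functor $\Phi_C\colon\cL\to\cA$, with $\Phi_C(h^D)=\bigotimes\mathfrak c(D_i)$. In particular $\kappa$ gives
\[
\Psi\colon\cL\to\cR,\qquad\Psi(h^D)=\kappa(D),\qquad\Phi_{A^!}=\Phi_A\Psi .
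\]
Let $\cL_{\le k}$ and $\cR_{\le k}$ consist of the objects vanishing in arities above $k$. Their unions $\cL_b$ and $\cR_b$ are symmetric monoidal subcategories.

We use classical Verdier duality \cite[Section 5.5.5]{HA} in this form. If $F$ is a cosheaf of spectra on a locally compact Hausdorff space $Y$, then
\[
F^\vee(V)=\lim_{Z\subset V\text{ compact}}\Cofibre[F(Y-Z)\to F(Y)]
\]
is a sheaf, and its compactly supported sections are $\Gamma_c(V;F^\vee)\simeq F(V)$.

\begin{proposition}\label{prop:modules}
The functor $\Psi$ restricts to equivalences $\cL_{\le k}\to\cR_{\le k}$. Hence it gives a symmetric monoidal equivalence $\cL_b\to\cR_b$.
\end{proposition}
\begin{proof}
The categories $\cL_{\le k}$ and $\cR_{\le k}$ are dual to each other under the coend pairing $\otimes_\cE$. So it suffices to show that the transpose
\[
T\colon\cL_{\le k}\to\cR_{\le k},\qquad TX(D)=\kappa(D)\otimes_\cE X,
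\]
is an equivalence.

\emph{Step 0.} By Lemma \ref{lem:kappa}, if $X\in\cL_{\le j}$, then $TX\in\cR_{\le j}$, and $TX$ restricts to $\sigma\otimes X$ on $\cE_j$. Also $Th^E=\kappa(-)(E)$ is concentrated in arity $|E|$, where it is a shift by $n|E|$ of the free local system on the point $E$. Thus $Th^E\simeq\kappa(E)$, and these objects generate $\cR_{\le k}$ under colimits and shifts. If $n=0$, then $\cE$ is a groupoid and we are done. So assume $n\ge1$. Every family is then equivalent to a disjoint one.

\emph{Step 1. For $X\in\cL_{\le k}$ and $|E|\le k$, there is some equivalence $\map(\kappa(E),TX)\simeq X(E)$.}
Let $Y\subset\Ran$ be the closed subspace of sets with at most $k$ points. It is locally compact and metrisable. It has finite covering dimension, being a finite union of manifolds. So a map of sheaves on $Y$ is an equivalence if it is one on a basis \cite[Theorem 7.2.3.6, Corollary 7.2.1.12]{HTT}.

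By Lemma \ref{lem:conf}, the spectra $w(G)\otimes_\cE X$ and $\map(w(G),TX)$ depend only on $G\cap Y$. They define a cosheaf $F$ and a sheaf $F'$ on $Y$. The sets $\ang K\cap Y$ are cofinal among compact subsets of $\ang D\cap Y$. Lemma \ref{lem:kappa}(0) therefore gives $F^\vee(\ang D\cap Y)\simeq TX(D)$, naturally in $D$. Restriction defines a map of sheaves
\[
F^\vee(G\cap Y)\longrightarrow\lim_{D\in P(G)}TX(D)=F'(G\cap Y).
\]
It is an equivalence for $G=\ang D$, hence for all $G$.

Take $E$ disjoint, with set of centres $x\in Y$. By Lemma \ref{lem:kappa}(1), $\map(\kappa(E),TX)$ is the spectrum of sections of $F'\simeq F^\vee$ supported at $x$. Interleaving open and compact neighbourhoods of $x$ shows that this is
\[
\lim_{V\ni x}\Gamma_c(V;F^\vee)\simeq\lim_{V\ni x}F(V).
\]
The point $x$ has a basis of neighbourhoods $\ang D\cap Y$, where $D$ consists of one small disk about each point of $x$. On these, $F$ is constant with value $X(D)\simeq X(E)$.

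\emph{Step 2. The map $X(E)=\map(h^E,X)\to\map(Th^E,TX)$ is an equivalence.}
Filtering $X$ by arity, we may assume that it is concentrated in one arity $j$. If $|E|\ne j$, both sides vanish by Step 1. If $|E|=j$, all four objects vanish above arity $j$. Among families of size at most $j$, both $h^E$ and $Th^E$ are left Kan extensions from $\cE_j$. So both mapping spectra may be computed on $\cE_j$, where $T$ is the invertible functor $\sigma\otimes-$.

The $h^E$ generate $\cL_{\le k}$ and $T$ preserves colimits, so $T$ is fully faithful. By Step 0 it is essentially surjective.
\end{proof}

\subsection{Koszul duality on disks}
A module $v$ has a submodule $v_{>k}$ consisting of its arities above $k$. Let $\tau_kv\in\cR_{\le k}$ be the quotient. The modules vanishing in arities up to $k$ form a tensor ideal. Hence the $\tau_k$ form a tower of lax symmetric monoidal functors under the identity.

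\begin{theorem}\label{thm:disks}
The functor $A\mapsto A^!$ is an equivalence from positive algebras to copositive coalgebras on $\mathbb E_M$.
\end{theorem}
\begin{proof}
For a single disk $D$, the module $\Omega^n\kappa(D)$ is connective and of arity one. So $A^!$ is copositive by Lemma \ref{lem:estimate}.

For a copositive coalgebra $C$, put $\Theta=\Phi_C\Psi^{-1}\colon\cR_b\to\cA$, and define
\[
\widehat\Theta(v)=\lim_k\Theta(\tau_kv).
\]
This is an exact lax symmetric monoidal functor on $\cR$ which extends $\Theta$. We claim that
\begin{equation}\label{eq:bound}
\widehat\Theta(v)\in\cA_{\ge k}\quad\text{if $v$ is connective and vanishes in arities below $k$.}
\end{equation}
By Lemma \ref{lem:kappa}, the connective modules concentrated in arity $j$ are generated under colimits by the $\Omega^{nj}\kappa(D)$ with $|D|=j$. These are sent by $\Theta$ to $\bigotimes_i\Omega^n\mathfrak c(D_i)\in\cA_{\ge j}$. By closure under extensions, \eqref{eq:bound} holds for $v\in\cR_b$. By (F1), it holds in general with $k-d$ in place of $k$. Applying these two statements to $\tau_{k+d}v$ and $v_{>k+d}$ respectively proves \eqref{eq:bound}.

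For connective modules, consider the maps
\[
\colim_\alpha\widehat\Theta(v_\alpha)\to\widehat\Theta(\colim_\alpha v_\alpha),\qquad
\widehat\Theta(v)\otimes\widehat\Theta(v')\to\widehat\Theta(v\otimes v').
\]
They become equivalences when $v_\alpha$, $v$ and $v'$ are replaced by their truncations $\tau_k$. By \eqref{eq:bound} and (F0), their cofibres therefore lie in $\cA_{\ge k+1}$ for every $k$, and so vanish. Thus $\widehat\Theta$ is symmetric monoidal and preserves colimits on $\cR^\cn$. It is the functor $\Phi_{A_C}$ of an algebra $A_C$, which is positive by \eqref{eq:bound}.

The natural equivalence $\widehat\Theta\kappa\simeq\Theta\kappa\simeq\mathfrak c$ says that $(A_C)^!\simeq C$. Conversely, if $C=A^!$ with $A$ positive, then $\Theta=\Phi_A|_{\cR_b}$. The natural monoidal map $\Phi_A(v)\to\lim_k\Phi_A(\tau_kv)$ has fibre $\lim_k\Phi_A(v_{>k})$. For connective $v$, this is zero by Lemma \ref{lem:estimate} and (F1). Hence $A\simeq A_C$.
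\end{proof}

\subsection{From disks to open submanifolds}
\begin{lemma}\label{lem:handles}
Let $C$ be an augmented locally constant precoalgebra, and let $V\in\cA$ be such that $V\otimes C$ satisfies excision. Then, for each open submanifold $U$, the object $V\otimes C(U)$ is the limit of $V\otimes C$ over $\Disj(U)$.
\end{lemma}
\begin{proof}
Fix $Z\in\cA$. Put $c(U)=\map(Z,V\otimes C(U))$, and let $y$ be the module $D\mapsto\map(Z,V\otimes\bigotimes\mathfrak c(D_i))$. There is a natural map
\[
c(U)\longrightarrow\lim_{D\in P(\Ran(U))}y(D)=\map(\UU(U),y).
\]
By Lemma \ref{lem:pairs}(0), the target takes Weiss covers to limits. This applies to $\Disj(U)$, and to the covers $\{p^{-1}J\}_{J\ne I}$ of Section \ref{sec:excision}. So the target satisfies excision, and it suffices to prove that the map is an equivalence.

When $U$ is a disjoint union of disks, the map is the splitting given by $C(D_i)\simeq\one\oplus\mathfrak c(D_i)$. In general, take a handle decomposition of $\overline U$. We induct on the top index $i\ge1$, and then on the number of handles of that index. Cut one such handle $D^i\times D^{n-i}$ along $S^{i-1}\times D^{n-i}$, where $S^{i-1}$ is a smaller concentric sphere. Each resulting $p^{-1}J$ with $J\ne I$ is a disjoint union of a copy of $U$ without that handle, a disk, and copies of $S^{i-1}\times\mathbb R^{n-i+1}$. The last have handles of index $0$ and $i-1$ only. The inductive hypothesis applies to every $p^{-1}J$, and excision completes the step.
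\end{proof}

Let $\cO$ be the multicategory $\mathrm{Open}_1^{\mathrm{loc}}(M)$ of \cite[Section 4.2]{M}. Its objects are the connected open submanifolds, and we take its operations to be the spaces of embeddings with isotopies, as for $\mathbb E_M$. A coalgebra on $\cO$ has an underlying locally constant precoalgebra. Let $\Coalg_M(\cA)_+$ consist of the augmented ones which are copositive on disks and satisfy excision. The proof below applies equally if one uses locally constant precoalgebras instead.

\begin{theorem}\label{thm:verdier}
For positive $A$, the precoalgebra $A^+$ extends canonically to $\cO$, and $(\;)^+\colon\Alg_M(\cA)_+\to\Coalg_M(\cA)_+$ is an equivalence.
\end{theorem}
\begin{proof}
Let $\mathcal B$ be the opposite of the symmetric monoidal category of bounded below objects of $\cA$. We regard $A^!$ as an algebra in $\mathcal B$. By \cite[Propositions 3.1.1.16, 3.1.3.2, 3.1.3.3]{HA}, it has a free extension from $\mathbb E_M$ to $\cO$ provided that, for each $U$, its diagram on the disjoint unions of disks over $U$ has a colimit preserved by tensoring with objects of $\mathcal B$. The poset $\Disj(U)$ is cofinal in this diagram \cite[Proposition 5.5.2.13]{HA}.

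By Theorem \ref{thm:poincare} and Lemma \ref{lem:handles}, $A^+(U)$ is such a colimit. So the free extension exists, and its underlying precoalgebra is $A^+$. The unit $\one$ is its own free extension, so augmentations extend uniquely. Free extension from a full sub-multicategory is fully faithful. With Theorem \ref{thm:disks}, this shows that $(\;)^+$ is fully faithful.

Let $C\in\Coalg_M(\cA)_+$. By Theorem \ref{thm:disks}, its restriction to disks is $A^!$ for a positive $A$. By Lemma \ref{lem:handles}, $C(U)$ and $A^+(U)$ are limits of the same diagram on $\Disj(U)$. So $C$ takes bounded below values, and the canonical map from $C$ to the free extension $A^+$ is an equivalence.
\end{proof}

\begin{remark}\label{rem:copositive}
In \cite{M}, copositivity means $\mathfrak c(D)\in\cA_{\ge1-n\omega}$ for some $\omega$ such that $\Omega\cA_{\ge r}\subset\cA_{\ge r+\omega}$ for all $r$. This implies our condition. In the soundly filtered setting of \cite{M}, the Koszul duals of positive algebras satisfy the stronger condition, as they must for the functor there to be defined. By Theorem \ref{thm:disks}, every coalgebra satisfying our condition is such a dual. So the two conditions agree in that setting, and Theorem \ref{thm:verdier} is the theorem of \cite{M}.
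\end{remark}

\end{document}
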